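\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\Ids}{\mathcal{I}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\Chern}{\mathrm{Ch}}
\newcommand{\jx}{\langle X\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of gap labelling]{Wannier diagrams from a cubic trace identity:\\ A short proof of gap labelling for Bloch-Landau Hamiltonians}
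\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{hyperref}

\begin{document}

\begin{abstract}
Consider a $2d$ Schr\"odinger operator with a constant magnetic field $b$ and a bounded $\Z^2$-periodic potential. The gap labelling theorem of Cornean, Monaco and Moscolari states that an isolated spectral island has integrated density of states $c_0+c_1b/(2\pi)$, where $c_0$ is rational and $c_1$ is an integer equal to the Chern marker of the spectral projection. We give a short, self-contained proof, which also yields $c_0\in\Z$.

The derivative of the density of states is obtained from the ordinary second resolvent identity, restricted to one unit cell, and from a trace identity for the polynomial $3t^2-2t^3$. Integrality follows because a differentiable function which maps $q^{-1}\Z$ into itself for every $q$ is affine with integer coefficients. The proof needs no approximate resolvent, no intertwining unitary, no vector bundles and no $K$-theory.
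\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

A filled Landau level holds one state per quantum of magnetic flux. In 1978, Wannier \cite{Wannier78} found the counterpart of this rule for electrons in a crystal: along a spectral gap, the number of states per unit cell is an affine function of the flux, with integer coefficients. In 1982, St\v{r}eda \cite{Streda82} identified the slope with the Hall conductivity, while Thouless, Kohmoto, Nightingale and den Nijs \cite{TKNN82} expressed this conductivity, at rational flux, as a topological integer. Dana, Avron and Zak \cite{DAZ85} then derived the Diophantine relation between conductivity and density from the magnetic translation symmetry.

Bellissard \cite{Bellissard86} placed these results, for all real fluxes, in the framework of non-commutative geometry. There the possible labels come from the $K$-theory of the rotation algebra \cite{PV80,Rieffel81}. For bounded lattice Hamiltonians, the derivative with respect to the field can be computed by a differential calculus on the algebra of observables; see Schulz-Baldes and Teufel \cite{SBT13}.

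For the unbounded Bloch-Landau Hamiltonian, a proof without operator algebras was given by Cornean, Monaco and Moscolari \cite{CMM}. It starts from a pointwise estimate on the kernel of the perturbed projection, supplied by gauge covariant magnetic perturbation theory \cite{Nenciu02,CM25}. An auxiliary projection is then constructed, and a Kato-Nagy unitary with localized kernel shows that it has the right density of states. Finally, the Chern marker is shown to be continuous in the field and, at rational flux, to equal the Chern number of a Bloch bundle. For smooth potentials, another route to the derivative formula goes through a first order expansion of the resolvent kernel and double contour integrals \cite{CNP06,MM21}. The same perturbation theory underlies the positive temperature results of \cite{CMT}, and a lattice version of the theorem appears in the recent work \cite{CPT26}.

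\subsection{Goals and structure}
Our goal is a simpler proof of \cite[Theorem 1.1]{CMM}, restated below as Theorem~\ref{thm:main}. The other results of that paper, on norm discontinuity and on slowly varying fields, are not considered here. The proof rests on three observations.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item On a single unit cell the magnetic perturbation is harmless. The usual resolvent identity, in a fixed gauge, shows that the projection restricted to that cell is Lipschitz in the field, in Hilbert-Schmidt norm.
\item This weak estimate suffices, because the trace per unit area of $3T^2-2T^3$ is stationary at every projection. Thus an approximate projection never has to be corrected to a true one.
\item Once the density of states is known to be differentiable, counting states at rational flux forces its derivative to be an integer. Neither the continuity of the Chern marker nor its topological meaning is needed.
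\end{enumerate}
Apart from elementary analysis, we quote only the essential selfadjointness of the Hamiltonian, interior elliptic regularity and the Sobolev embedding. Remark~\ref{rem:credit} lists the ideas which are borrowed.

The setting and the theorem occupy the rest of this section, and Section~\ref{sec:proof} contains the proof. Two standard facts about a fixed value of the field are proved in the appendices: the counting of states at rational flux in Appendix~\ref{app:BF}, and the localization of kernels in Appendix~\ref{app:kernel}.

\subsection{The covariant setting}
Let $V$ be real, bounded and $\Z^2$-periodic. For $b\in\R$ put
\[
H_b=\tfrac12\bD_b^2+V,\qquad \bD_b=-\iu\nabla-b\bA,\qquad \bA(\x)=\tfrac12(-x_2,x_1).
\]
This operator on $L^2(\R^2)$ has $C_0^\infty(\R^2)$ as a core \cite{LS81}. Every $u$ in its domain satisfies
\begin{equation}\label{eq:form}
\|\bD_bu\|^2=2\langle u,(H_b-V)u\rangle\le 2\|u\|\,\big(\|H_bu\|+\|V\|_\infty\|u\|\big).
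\end{equation}
We write $R_b(z)=(H_b-z)^{-1}$.

A \emph{spectral island} is a non-empty compact set $\sigma_b=J\cap\sigma(H_b)$, where $J$ is a bounded open interval. Its spectral projection is denoted by $\Pi_b$. As in \cite{CMM}, the island \emph{remains isolated} when $b$ varies if the gaps on its sides stay open, so that near each value of $b$ one and the same $J$ can be used. Suppose that, in addition, $\sigma_b$ is continuous in the Hausdorff distance. Then for each $b$ there are a positively oriented circle $\mathcal C$, crossing the real axis inside $J$, and a number $d>0$ such that for all small $|\epsilon|$
\begin{equation}\label{eq:riesz}
\dist\big(\mathcal C,\sigma(H_{b+\epsilon})\big)\ge d,\qquad
\Pi_{b+\epsilon}=\frac{\iu}{2\pi}\oint_{\mathcal C}R_{b+\epsilon}(z)\,dz .
\end{equation}

The Peierls phase is the antisymmetric bilinear form
\[
\phi(\x,\y)=\tfrac12(y_1x_2-y_2x_1),\qquad |\phi(\x,\y)|\le\tfrac12|\x|\,|\y| .
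\]
The magnetic translations $(\tau_{b,\gamma}\psi)(\x)=e^{\iu b\phi(\x,\gamma)}\psi(\x-\gamma)$, $\gamma\in\Z^2$, commute with $H_b$. Let $\Alg_b$ be the set of integral operators $K$ whose kernel is continuous and satisfies, for some $C,\alpha>0$ depending on $K$,
\begin{equation}\label{eq:alg}
|K(\x;\y)|\le Ce^{-\alpha|\x-\y|},\qquad
K(\x+\gamma;\y+\gamma)=e^{\iu b\phi(\x-\y,\gamma)}K(\x;\y)\quad(\gamma\in\Z^2).
\end{equation}
The second condition says that $K$ commutes with all $\tau_{b,\gamma}$. These operators are bounded by the Schur test, and they form a $*$-algebra. The commutator $[X_j,K]$ with a position operator has kernel $(x_j-y_j)K(\x;\y)$, so it is again in $\Alg_b$. With $\Omega=(-1/2,1/2]^2$, the trace per unit area on $\Alg_b$ is
\[
\Ids(K)=\int_\Omega K(\x;\x)\,d\x .
\]

By Lemma~\ref{lem:kernel}, $\Pi_b\in\Alg_b$. Since $\Pi_b(\x;\x)$ is periodic, $\Ids(\Pi_b)$ is the \emph{integrated density of states}, that is, the limit of $L^{-2}\Tr(\chi_L\Pi_b\chi_L)$, where $\chi_L$ is the indicator function of the centred square of side $L\to\infty$. The \emph{Chern marker} is
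\[
\Chern(\Pi_b)=2\pi\,\Ids\Big(\iu\,\Pi_b\big[[X_1,\Pi_b],[X_2,\Pi_b]\big]\Big).
\]

\begin{theorem}\label{thm:main}
Let $\sigma_b$, $b\in(b_1,b_2)$, be a spectral island of $H_b$ which remains isolated and is continuous in the Hausdorff distance. Then:
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item the function $b\mapsto\Ids(\Pi_b)$ is of class $C^1$ on $(b_1,b_2)$, and
\begin{equation}\label{eq:streda}
\frac{d\,\Ids(\Pi_b)}{db}=\frac1{2\pi}\Chern(\Pi_b);
\end{equation}
\item there are integers $c_0$ and $c_1$ such that, for all $b\in(b_1,b_2)$,
\[
\Chern(\Pi_b)=c_1,\qquad \Ids(\Pi_b)=c_0+c_1\frac b{2\pi}.
\]
\end{enumerate}
\end{theorem}

In \cite{CMM} the constant $c_0$ is only claimed to be rational. Its integrality is known from \cite{DAZ85} and from $K$-theory; here it costs one more line.

\begin{remark}\label{rem:credit}
The twisted operator $T$ in \eqref{eq:T} is the basic object of magnetic perturbation theory \cite{Nenciu02,CMM}. The auxiliary projection of \cite{CMM} agrees with $3T^2-2T^3$ to first order, so Step~3 below is essentially the computation made there. What we replace is its justification, and the proof of (ii). Idempotency is also used to find magnetic derivatives in \cite{SBT13} and, formally, in \cite{ETMV10,GZ11}. The polynomial $3t^2-2t^3$ is McWeeny's purification \cite{McWeeny60}, and Hastings and Loring \cite{HL10} use a cubic trace to compute the index of an almost idempotent matrix. Lemma~\ref{lem:arith} is a variant of a Putnam problem \cite{Putnam}, and its use here is in the spirit of Wannier's counting. Appendix~\ref{app:BF} is the usual Bloch-Floquet reduction. Appendix~\ref{app:kernel} is the Combes-Thomas argument \cite{CT73}, combined with point evaluations as in \cite{CN09}.
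\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We denote by $\chi$ the indicator function of $\Omega$, by $\|\cdot\|_2$ the Hilbert-Schmidt norm, and by $\jx$ the multiplication by $\langle\x\rangle=(1+|\x|^2)^{1/2}$.

\subsection{Proof of (i)}
Here we prove that $\Ids(\Pi_b)$ is differentiable and satisfies \eqref{eq:streda}. The continuity of the derivative will be automatic, since the proof of (ii) shows that it is constant.

Fix $b$, choose $\mathcal C$ and $d$ as in \eqref{eq:riesz}, and let $|\epsilon|\le1$ be small. Constants may depend on $b$, but not on $\epsilon$ or on $z\in\mathcal C$.

\subsubsection{Step 1: an estimate on one cell}

\begin{lemma}\label{lem:cell}
We have $\|\chi(\Pi_{b+\epsilon}-\Pi_b)\|_2\le C|\epsilon|$.
\end{lemma}

\begin{proof}
Since $\bD_b=\bD_{b+\epsilon}+\epsilon\bA$ and $\operatorname{div}\bA=0$, on $C_0^\infty(\R^2)$ we have
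\[
H_b-H_{b+\epsilon}=W:=\epsilon\,\bA\cdot\bD_{b+\epsilon}+\tfrac12\epsilon^2|\bA|^2 .
\]
Hence $R_{b+\epsilon}(z)-R_b(z)=R_b(z)\,W R_{b+\epsilon}(z)$ on the dense subspace $(H_{b+\epsilon}-z)C_0^\infty(\R^2)$, and there
\[
\chi\big(R_{b+\epsilon}(z)-R_b(z)\big)=\big\{\chi R_b(z)\jx^2\big\}\,\big\{\jx^{-2}\,W R_{b+\epsilon}(z)\big\}.
\]
The first factor does not depend on $\epsilon$, and its Hilbert-Schmidt norm is bounded on $\mathcal C$ by Lemma~\ref{lem:kernel}. The second factor has operator norm at most $C|\epsilon|$. Indeed, $|\bA(\x)|\le\langle\x\rangle$, $\|R_{b+\epsilon}(z)\|\le1/d$, and $\|\bD_{b+\epsilon}R_{b+\epsilon}(z)\|\le C$ by \eqref{eq:form}. So the left-hand side has Hilbert-Schmidt norm at most $C|\epsilon|$. Now integrate over $\mathcal C$.
\end{proof}

\subsubsection{Step 2: a cubic trace identity}

\begin{lemma}\label{lem:cubic}
Let $\beta\in\R$, let $Q\in\Alg_\beta$ be an orthogonal projection, and let $T\in\Alg_\beta$ be selfadjoint. Then
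\[
\big|\Ids(3T^2-2T^3)-\Ids(Q)\big|\le\big(3+2\|T\|\big)\,\|\chi(T-Q)\|_2^2 .
\]
\end{lemma}

\begin{proof}
For $K,L\in\Alg_\beta$, the function $F(\x,\y)=K(\x;\y)L(\y;\x)$ is invariant under $(\x,\y)\mapsto(\x+\gamma,\y+\gamma)$. Therefore
\[
\Ids(KL)=\sum_{\gamma\in\Z^2}\int_{\Omega\times(\Omega+\gamma)}F=\sum_{\gamma\in\Z^2}\int_{(\Omega-\gamma)\times\Omega}F=\Ids(LK).
\]
Put $E=T-Q$. This cyclicity and $Q^2=Q$ give
\[
\Ids(T^2)=\Ids(Q+2QE+E^2),\qquad \Ids(T^3)=\Ids(Q+3QE+3EQE+E^3).
\]
The terms linear in $E$ cancel in $3T^2-2T^3$, and we are left with
\[
\Ids(3T^2-2T^3)-\Ids(Q)=\Ids\big(E(3-4Q-2T)E\big)
=\int_\Omega\big\langle E(\cdot\,;\x),(3-4Q-2T)E(\cdot\,;\x)\big\rangle\,d\x .
\]
It remains to note that $\|3-4Q\|\le3$ and $\int_\Omega\|E(\cdot\,;\x)\|^2d\x=\|\chi E\|_2^2$.
\end{proof}

\subsubsection{Step 3: the derivative}
Define the selfadjoint operator $T$ by the kernel
\begin{equation}\label{eq:T}
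T(\x;\y)=e^{\iu\epsilon\phi(\x,\y)}\,\Pi_b(\x;\y).
\end{equation}
Since $\phi(\x+\gamma,\y+\gamma)=\phi(\x,\y)+\phi(\x-\y,\gamma)$, we have $T\in\Alg_{b+\epsilon}$. The Schur test gives $\|T\|\le C$. For $\x\in\Omega$ we have $|\phi(\x,\y)|=|\phi(\x,\y-\x)|\le|\x-\y|$, so the decay of $\Pi_b(\x;\y)$ implies $\|\chi(T-\Pi_b)\|_2\le C|\epsilon|$. By Lemma~\ref{lem:cell}, $\|\chi(T-\Pi_{b+\epsilon})\|_2\le C|\epsilon|$ as well. Lemma~\ref{lem:cubic}, with $\beta=b+\epsilon$ and $Q=\Pi_{b+\epsilon}$, now gives
\begin{equation}\label{eq:key}
\Ids(\Pi_{b+\epsilon})=3\,\Ids(T^2)-2\,\Ids(T^3)+\mathcal O(\epsilon^2).
\end{equation}

Both traces on the right are explicit. In the first one the two phases cancel, so $\Ids(T^2)=\Ids(\Pi_b^2)=\Ids(\Pi_b)$. In the second one the three phases add up to $\epsilon\Phi$, where
\[
\Phi=\phi(\x,\y)+\phi(\y,\w)+\phi(\w,\x)=-\tfrac12\big\{(y_1-w_1)(w_2-x_2)-(y_2-w_2)(w_1-x_1)\big\}.
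\]
We use $|e^{\iu s}-1-\iu s|\le s^2/2$, the decay of $\Pi_b(\x;\y)$, and the formula $(x_j-y_j)\Pi_b(\x;\y)$ for the kernel of $[X_j,\Pi_b]$. This yields
\begin{align*}
\Ids(T^3)&=\int_\Omega d\x\int_{\R^2}d\y\int_{\R^2}d\w\;e^{\iu\epsilon\Phi}\,\Pi_b(\x;\y)\,\Pi_b(\y;\w)\,\Pi_b(\w;\x)\\
&=\Ids(\Pi_b)-\frac\epsilon2\,\Ids\Big(\iu\,\Pi_b\big[[X_1,\Pi_b],[X_2,\Pi_b]\big]\Big)+\mathcal O(\epsilon^2).
\end{align*}
Substituting in \eqref{eq:key}, we obtain
\[
\Ids(\Pi_{b+\epsilon})=\Ids(\Pi_b)+\frac\epsilon{2\pi}\Chern(\Pi_b)+\mathcal O(\epsilon^2),
\]
which proves \eqref{eq:streda}.

\subsection{Proof of (ii)}

\begin{lemma}\label{lem:arith}
Let $f$ be a differentiable real function on an open interval. Suppose that $qf(p/q)\in\Z$ whenever $p$ and $q\ge1$ are integers, not necessarily coprime, with $p/q$ in the interval. Then $f(t)=c_0+c_1t$ with $c_0,c_1\in\Z$.
\end{lemma}

\begin{proof}
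Fix $t$ and let $p=\lfloor qt\rfloor$. Both $p/q$ and $(p+1)/q$ lie within $1/q$ of $t$. By differentiability at $t$,
\[
\Z\ni qf\Big(\frac{p+1}q\Big)-qf\Big(\frac pq\Big)=f'(t)+o(1),\qquad q\to\infty .
\]
Thus $f'$ takes only integer values. A derivative has the intermediate value property (Darboux's theorem), so $f'$ is a constant $c_1\in\Z$ and $f(t)=c_0+c_1t$. For every large $q$, some $p/q$ lies in the interval, and then $qc_0=qf(p/q)-c_1p\in\Z$. Hence $c_0=(q+1)c_0-qc_0\in\Z$.
\end{proof}

Take $f(t)=\Ids(\Pi_{2\pi t})$. By \eqref{eq:streda}, $f$ is differentiable and $f'(t)=\Chern(\Pi_{2\pi t})$. By Lemma~\ref{lem:BF}, $qf(p/q)\in\Z$. Lemma~\ref{lem:arith} therefore gives (ii), and with it the continuity of the derivative in (i). This completes the proof of Theorem~\ref{thm:main}. \qed

\appendix

\section{Bloch-Floquet fibres at rational flux}\label{app:BF}

\begin{lemma}\label{lem:BF}
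Let $b=2\pi p/q$ with integers $p$ and $q\ge1$, and let $Q\in\Alg_b$ be an orthogonal projection. Then $q\,\Ids(Q)\in\Z$.
\end{lemma}

\begin{proof}
We have $\tau_{b,\gamma}\tau_{b,\eta}=e^{-2\iu b\phi(\gamma,\eta)}\tau_{b,\eta}\tau_{b,\gamma}$, so $\tau_{b,(q,0)}$ and $\tau_{b,(0,1)}$ commute. Hence $S_n=\tau_{b,(q,0)}^{n_1}\tau_{b,(0,1)}^{n_2}$ is a unitary representation of $\Z^2$ which commutes with $Q$. Let $\rho_0$ be the indicator function of a horizontal row of $q$ adjacent unit cells. Its translates $\rho_n=S_n\rho_0S_n^*$ add up to $\Id$.

Put $Q_n=\rho_0QS_n\rho_0$. By \eqref{eq:alg}, $\|Q_n\|_2=\|\rho_0Q\rho_n\|_2$ decays exponentially in $n$. Moreover,
\[
Q_n^*=Q_{-n},\qquad \sum_mQ_mQ_{n-m}=\sum_m\rho_0Q\rho_mQS_n\rho_0=Q_n .
\]
Thus $Q(\kk)=\sum_ne^{\iu\kk\cdot n}Q_n$ is an orthogonal projection, and it is continuous in $\kk\in[0,2\pi]^2$ in Hilbert-Schmidt norm. Its rank $\|Q(\kk)\|_2^2$ is a continuous integer-valued function, hence a constant $M$. Averaging over $\kk$ and using Parseval's identity, we get
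\[
M=\sum_n\|Q_n\|_2^2=\|\rho_0Q\|_2^2=q\,\Ids(Q^2)=q\,\Ids(Q).\qedhere
\]
\end{proof}

\section{Kernel regularity and exponential localization at fixed field}\label{app:kernel}

In this appendix $b$ is fixed and dropped from $H_b$, $\bD_b$, $R_b$ and $\Pi_b$. No uniformity in $b$ is claimed, and none was used above.

\begin{lemma}\label{lem:kernel}
Let $\mathcal C$ be a circle in the resolvent set of $H$, and let $\Pi$ be the projection onto the enclosed spectrum. Then $\Pi\in\Alg_b$. Moreover, $\chi R(z)\jx^2$, defined on compactly supported functions, extends to a Hilbert-Schmidt operator, with norm bounded uniformly in $z\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the domain of $H$ with the graph norm, and let $B$ be any disc. By \eqref{eq:form} and the boundedness of $V$, the graph norm of $u$ controls the norms of $u$, $\nabla u$ and $\Delta u$ in $L^2(B)$. Interior elliptic regularity and the Sobolev embedding \cite{GT} give continuous maps $\mathcal D\to H^2(B)\to C^{0,1/2}(\overline B)$. Hence $u\mapsto u(\x)$ is a bounded functional on $\mathcal D$, norm continuous in $\x$.

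Fix a smooth real function $\theta$ with $\theta(t)=t$ for $t\le1$ and $\theta$ constant for $t\ge2$. For $0<\alpha\le1$ and $N\ge1$, the function $g(\x)=\alpha N\theta(\langle\x\rangle/N)$ is bounded, and $|\nabla g|+|\Delta g|\le C\alpha$ uniformly in $N$. On $C_0^\infty(\R^2)$ we have
\[
e^{-g}He^{g}-H=-\iu\nabla g\cdot\bD-\tfrac12\Delta g-\tfrac12|\nabla g|^2 .
\]
By \eqref{eq:form}, the right-hand side has norm at most $C\alpha$ from $\mathcal D$ to $L^2$. The same holds for $-g$, so $e^{\pm g}$ preserve $\mathcal D$ and the identity extends to $\mathcal D$. Fix $\alpha$ small. A Neumann series then bounds $e^{-g}R(z)e^{g}$ from $L^2$ to $\mathcal D$, uniformly in $N$ and $z\in\mathcal C$. Given $\psi\in L^2$ with compact support, take $N$ so large that $g(\x)=\alpha\langle\x\rangle$ on $\Omega\cup\operatorname{supp}\psi$. We obtain
\begin{equation}\label{eq:CT}
\big|\big(R(z)e^{\alpha\jx}\psi\big)(\x)\big|\le C\|\psi\|,\qquad \x\in\Omega,\ z\in\mathcal C .
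\end{equation}
For an orthonormal basis $(\psi_j)$ of compactly supported functions, this gives $\sum_j|(R(z)e^{\alpha\jx}\psi_j)(\x)|^2\le C^2$. Integrating over $\Omega$ we find $\|\chi R(z)e^{\alpha\jx}\|_2\le C$, which implies the second assertion.

Since $\Pi$ is bounded from $L^2$ to $\mathcal D$, we have $(\Pi\psi)(\x)=\langle\pi_\x,\psi\rangle$, where $\x\mapsto\pi_\x\in L^2$ is continuous. From $\Pi=\Pi^*=\Pi^2$ we get $\pi_\x=\Pi\pi_\x$. So $\Pi$ has the continuous kernel
\[
\Pi(\x;\y)=\overline{\pi_\x(\y)}=\langle\pi_\x,\pi_\y\rangle .
\]
This kernel satisfies the second condition in \eqref{eq:alg}, because $\Pi$ commutes with the magnetic translations. Integrating \eqref{eq:CT} over $\mathcal C$ gives $\|e^{\alpha|\cdot-\x|}\pi_\x\|\le C$ for $\x\in\Omega$, and then for all $\x$ by covariance. The triangle and Cauchy-Schwarz inequalities finally give $e^{\alpha|\x-\y|}|\langle\pi_\x,\pi_\y\rangle|\le C^2$.
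\end{proof}

\end{document}
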